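\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\cd}{\mathsf{cd}}
\newcommand{\cdF}{\mathsf{cd}_{\mc F}}
\newcommand{\ecd}{\mathsf{ecd}}
\newcommand{\nclose}[1]{\langle\!\langle#1\rangle\!\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{step}{Step}

\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Subgroups in relative dimension $2$]{Finitely Presented Subgroups of Relatively Hyperbolic Groups of Relative Dimension $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

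\begin{abstract}
Gersten showed that subgroups of type $FP_2$ of hyperbolic groups of cohomological dimension $2$ are hyperbolic. Mart\'inez-Pedroza obtained a relative version under a Bredon finiteness condition, which restricts how the subgroup meets the peripheral subgroups. We remove this restriction. If $G$ is relatively hyperbolic of relative cohomological dimension at most $2$ over a ring $R$, then every subgroup of type $FP_2(R)$ has finitely many conjugacy classes of maximal one-ended parabolic subgroups, and is hyperbolic relative to them. The peripheral subgroups of $G$ are arbitrary and torsion is allowed. This answers a question of Mart\'inez-Pedroza on toral relatively hyperbolic groups, and applies to $C'(1/6)$ small cancellation products. The proof uses the almost stability theorem of Dicks and Dunwoody to split the parabolic subgroups, which need not be finitely generated, over finite groups.
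\end{abstract}

\maketitle

\section{Introduction}

Hyperbolicity does not pass to finitely presented subgroups: Brady found a counterexample inside a hyperbolic group of cohomological dimension $3$~\cite{Br99}. One dimension lower, Gersten proved that it does.

\begin{theorem}[Gersten]\cite[Theorem 5.4]{Ge96}\label{thm:Gersten}
Every subgroup of type $FP_2$ of a hyperbolic group $G$ with $\cd(G)\leq 2$ is hyperbolic.
\end{theorem}

Arora and Mart\'inez-Pedroza proved a version with rational coefficients~\cite{ArMP21}, and Bader, Kropholler and Vankov extended the theorem to every coefficient ring~\cite{BKV}. In this article we prove the corresponding statement for relatively hyperbolic groups, with no assumption on the peripheral subgroups or on the way the subgroup meets them.

Throughout, $R$ is a ring with $1\neq 0$. A \emph{collection} of subgroups is a finite, possibly empty, list of infinite subgroups. For a collection $\mc P$ in $G$ we write $G/\mc P=\coprod_{P\in\mc P}G/P$.

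\begin{definition}[Bowditch]\cite{Bo12}
A \emph{$(G,\mc P)$-graph} is a connected cocompact $G$-graph with finite edge stabilizers whose vertices with infinite stabilizer form a $G$-set isomorphic to $G/\mc P$. It is \emph{fine} if, for each $n$, only finitely many circuits of length $n$ pass through any given edge. The group $G$ is \emph{hyperbolic relative to $\mc P$} if there is a fine hyperbolic $(G,\mc P)$-graph. A subgroup is \emph{parabolic} if it fixes a point of $G/\mc P$.
\end{definition}

Finite generation is not part of this definition. If $G$ is hyperbolic relative to $\mc P$, then $\mc P$ is \emph{almost malnormal}: an infinite subgroup fixes at most one point of $G/\mc P$. For $H\leq G$ and $v=gP\in G/\mc P$ we have the stabilizer $H_v=H\cap gPg^{-1}$. The word parabolic will always refer to the pair $(G,\mc P)$.

The relative form of Theorem~\ref{thm:Gersten} known so far is stated in terms of the Bredon dimension $\cdF$ and Bredon finiteness properties, where $\mc F$ is the family of subgroups of $G$ that are parabolic or finite.

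\begin{theorem}[Mart\'inez-Pedroza]\cite[Theorem 1.3]{MP17}\label{thm:MP}
Let $G$ be finitely generated and hyperbolic relative to $\mc P$, with $\cdF(G)\leq2$. A subgroup $H$ of type $FP_{2,\mc F\cap H}$ is hyperbolic relative to representatives of the conjugacy classes of its infinite maximal parabolic subgroups.
\end{theorem}

The hypothesis on $H$ includes the requirement that the groups $H_v$ fall into finitely many conjugacy classes. If $H$ is finitely generated, it also forces every $H_v$ to be finitely generated. Finitely presented subgroups need not satisfy it; see Remark~\ref{rem:example}.

To state our result, write $I[V]$ for the kernel of the augmentation $R[V]\to R$ of a non-empty $G$-set $V$. The pair $(G,\mc P)$ is \emph{of type $FP_2(R)$} if the $RG$-module $I[G\sqcup G/\mc P]$ is finitely presented. For $n\geq 2$, the relative cohomology of Bieri and Eckmann~\cite{BiEc78} is
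\[H^n(G,\mc P;M)=\Ext^{n-1}_{RG}\bigl(I[G\sqcup G/\mc P],M\bigr).\]
The free orbit $G$ only adds a free summand when $\mc P\neq\emptyset$, and it makes these notions the usual ones for $G$ when $\mc P=\emptyset$. Borrowing the term \emph{essential cohomological dimension} from Wang~\cite{Wa}, we write
\[\ecd_R(G,\mc P)\leq 2\qquad\text{if}\qquad H^n(G,\mc P;RG)=0\ \text{ for all } n\geq3.\]
Given a collection $\mc E$ in $H$, a subgroup is \emph{finitely generated over $\mc E$} if it is generated by finitely many elements together with finitely many $H$-conjugates of members of $\mc E$. One-ended groups are finitely generated by convention.

\begin{theorem}\label{thm:main}
Let $G$ be finitely generated and hyperbolic relative to $\mc P$, suppose that $\ecd_R(G,\mc P)\leq 2$, and let $H\leq G$.
\begin{enumerate}
\item If $H$ is of type $FP_2(R)$, then $H$ has finitely many conjugacy classes of maximal one-ended parabolic subgroups. These subgroups are of type $FP_2(R)$, and $H$ is hyperbolic relative to a collection $\mc Q$ of representatives.
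\item If $(H,\mc E)$ is of type $FP_2(R)$ for some collection $\mc E$ of parabolic subgroups, then $H$ is hyperbolic relative to a collection $\mc Q$ of parabolic subgroups that are finitely generated over $\mc E$, and each member of $\mc E$ is conjugate in $H$ into a member of $\mc Q$.
\end{enumerate}
In both cases $\ecd_R(H,\mc Q)\leq2$.
\end{theorem}

Theorem~\ref{thm:MP} is the special case of the second statement in which $\mc E$ represents all the infinite maximal parabolic subgroups; see Section~\ref{subsec:Bredon}. For $\mc P=\emptyset$ we recover the theorem of~\cite{BKV}. The dimension hypothesis follows from each of the usual ones.

\begin{proposition}\label{prop:hypothesis}
Let $G$ be finitely generated and hyperbolic relative to $\mc P$. Then $\ecd_R(G,\mc P)\leq2$ in each of the following cases.
\begin{enumerate}
\item The pair $(G,\mc P)$ has cohomological dimension at most $2$ over $R$.
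\item $\cdF(G)\leq 2$.
\item The group $G$ and the members of $\mc P$ are of type $F_\infty$, and the Bowditch boundary of $(G,\mc P)$ has topological dimension at most $1$.
\end{enumerate}
\end{proposition}

The first case holds by definition and the second is checked in Section~\ref{subsec:complex}. The third follows from the isomorphism $H^n(G,\mc P;RG)\cong \check H^{n-1}(\partial(G,\mc P);R)$ of Manning and Wang~\cite[Theorem 1.1]{MaWa20}.

Both hypotheses of Theorem~\ref{thm:main}(1) are sharp, already for $\mc P=\emptyset$. The bound $2$ cannot be raised, by Brady's example, and $FP_2(R)$ cannot be weakened to finite generation, by the Rips construction~\cite{Ri82}.

\subsection{Toral relatively hyperbolic groups}

A finitely generated torsion-free group is \emph{toral relatively hyperbolic} if it is hyperbolic relative to a collection of abelian subgroups. Mart\'inez-Pedroza asked whether finitely presented subgroups of such a group $G$ are again toral relatively hyperbolic when $\cdF(G)\leq 2$~\cite[Question 1.6]{MP17}. Theorem~\ref{thm:main}(1) and Proposition~\ref{prop:hypothesis} give a positive answer.

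\begin{corollary}\label{cor:toral}
Let $G$ be toral relatively hyperbolic with $\cdF(G)\leq 2$, or more generally with $\ecd_R(G,\mc P)\leq2$. Every subgroup of type $FP_2(R)$, and in particular every finitely presented subgroup, is toral relatively hyperbolic.
\end{corollary}

The closest earlier result is due to Hanlon and Mart\'inez-Pedroza~\cite[Theorem 5.15]{HaMP14}. Using towers, they proved that finitely presented subgroups are relatively hyperbolic when $G$ acts suitably on a negatively curved $2$-complex and all parabolic subgroups are finitely generated.

In the toral case the members of $\mc Q$ are maximal parabolic subgroups of $H$. In general this cannot be arranged.

\begin{remark}\label{rem:example}
We modify the example of~\cite[Remark 1.7]{MP17}. Let $G_0=F\rtimes\Z$ be hyperbolic, with $F$ free non-abelian of finite rank~\cite{BeFe92}. Let $P_0\leq G_0$ be a malnormal quasiconvex free subgroup of rank $2$ that is not contained in $F$; two long random words generate such a subgroup with high probability~\cite{MaSi19}. Put
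\[G=\Z^2\ast G_0,\qquad P=\Z^2\ast P_0,\qquad H=\Z^2\ast F.\]
Then $G=P\ast_{P_0}G_0$ is hyperbolic relative to $P$ by~\cite[Theorem 7.11]{Bo12} and~\cite{Da03}. Since $\cd(G)=2$ and $H^2(G;M)\to H^2(P;M)=H^2(\Z^2;M)$ is onto for every $M$, the pair $(G,P)$ has cohomological dimension at most $2$.

The group $H$ is finitely presented. The group $H\cap P$ retracts onto $F\cap P_0$, the kernel of a non-trivial map $P_0\to\Z$, so it is not finitely generated. In any relatively hyperbolic structure on $H$, the factor $\Z^2$ is conjugate into a peripheral subgroup, and peripheral subgroups are finitely generated~\cite[Theorem 1.1]{Os06}. Hence $H$ is not hyperbolic relative to any collection of maximal parabolic subgroups.
\end{remark}

\subsection{Inherited properties and small cancellation products}

A group that is hyperbolic relative to hyperbolic subgroups is hyperbolic, and one that is hyperbolic relative to finitely presented subgroups is finitely presented~\cite{Os06}. So Theorem~\ref{thm:main} reduces questions on subgroups of $G$ to the peripheral subgroups, whose dimension is unrestricted.

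\begin{corollary}\label{cor:inherit}
Let $(G,\mc P)$ be as in Theorem~\ref{thm:main}. If all subgroups of type $FP_2(R)$ of the members of $\mc P$ are hyperbolic (respectively, finitely presented), then so are all subgroups of type $FP_2(R)$ of $G$.
\end{corollary}

A torsion-free $C'(1/6)$ small cancellation product is hyperbolic relative to its factors~\cite{Os06} and satisfies $\cdF(G)\leq 2$~\cite[Theorem 1.9]{MP17}. We obtain the following counterpart of~\cite[Corollary 1.10]{MP17}, free of Bredon finiteness conditions.

\begin{corollary}
Let $G=\ast_{i=1}^mP_i/\nclose{\mc R}$ be torsion-free, where the $P_i$ are finitely generated and $\mc R$ is a finite symmetrized set satisfying $C'(1/6)$. Every subgroup of $G$ of type $FP_2(R)$ is hyperbolic relative to a collection of one-ended groups of type $FP_2(R)$, each conjugate into some $P_i$.
\end{corollary}

\subsection{Splittings of parabolic subgroups}

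The difficulty in Theorem~\ref{thm:main} is to find the collection $\mc Q$. It arises as follows.

\begin{definition}\label{def:core}
A collection $\mc Q$ in $H\leq G$ is a \emph{parabolic core} of $H$ if there is an $H$-forest $T$ with finite edge stabilizers such that
\begin{enumerate}
\item the components $T_v$ of $T$ are indexed by $v\in G/\mc P$, with $hT_v=T_{hv}$, and
\item the vertices of $T$ with infinite stabilizer form an $H$-set isomorphic to $H/\mc Q$.
\end{enumerate}
\end{definition}

Thus each $H_v$ splits as a possibly infinite graph of groups with finite edge groups, and, as $v$ ranges over representatives of the $H$-orbits, only finitely many infinite vertex groups appear altogether. A parabolic core is almost malnormal, because $\mc P$ is almost malnormal and the edge stabilizers of $T$ are finite.

\begin{theorem}\label{thm:split}
Let $(G,\mc P)$ be as in Theorem~\ref{thm:main}, and let $\mc E$ be a collection of parabolic subgroups of $H\leq G$ such that $(H,\mc E)$ is of type $FP_2(R)$. Then $H$ has a parabolic core $\mc Q$ whose members are finitely generated over $\mc E$, and such that each member of $\mc E$ is conjugate in $H$ into a member of $\mc Q$.
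\end{theorem}

The trees come from derivations, as in Dunwoody's work on cohomological dimension one~\cite{Du79}. An element $h\in H_v$ determines a loop which travels from a base point to its $h$-translate through $v$, and returns through the Cayley graph of $H$. In dimension $2$ loops can be filled linearly and equivariantly. After discarding the finitely many orbits of cells needed to fill the relations of $H$, the filling is a derivation in $h$.

\subsection{The proof of Theorem~\ref{thm:main}}

The second ingredient shows that a core is a peripheral structure.

\begin{theorem}\label{thm:core}
Let $(G,\mc P)$ be as in Theorem~\ref{thm:main}. If $\mc Q$ is a parabolic core of $H\leq G$ and $(H,\mc Q)$ is of type $FP_2(R)$, then $H$ is hyperbolic relative to $\mc Q$ and $\ecd_R(H,\mc Q)\leq2$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (2), take the core $\mc Q$ given by Theorem~\ref{thm:split}. The pair $(H,\mc Q)$ is of type $FP_2(R)$ by Lemma~\ref{lem:change}(2), so Theorem~\ref{thm:core} applies.

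For (1), do the same with $\mc E=\emptyset$. The members of the resulting core are of type $FP_2(R)$ by Lemma~\ref{lem:peripheral}. By Proposition~\ref{prop:accessible}, each of them acts cocompactly on a tree with finite edge stabilizers and with finite or one-ended vertex stabilizers. Substitute these trees equivariantly for the corresponding vertices of $T$. The old edges can be reattached equivariantly because a finite group acting on a tree fixes a vertex. We obtain a new forest, and a core $\mc Q$ with one-ended members. By Lemma~\ref{lem:change}(1) and Theorem~\ref{thm:core}, the group $H$ is hyperbolic relative to $\mc Q$ and $\ecd_R(H,\mc Q)\leq2$. The members of $\mc Q$ are of type $FP_2(R)$ by Lemma~\ref{lem:peripheral}.

A one-ended parabolic subgroup of $H$ preserves a component of the new forest. It does not split over a finite group, so it fixes a vertex and is conjugate into a member of $\mc Q$. As $\mc Q$ is almost malnormal, its members represent exactly the conjugacy classes of maximal one-ended parabolic subgroups.
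\end{proof}

\subsection{Outline}
Section~\ref{sec:prelim} fixes notation and quotes the results that we use on classifying spaces and trees. Section~\ref{sec:finiteness} collects facts on groups and pairs of type $FP_2(R)$. Section~\ref{sec:filling} turns the dimension hypothesis into an equivariant filling map. Theorem~\ref{thm:split} is proved in Section~\ref{sec:split}. Section~\ref{sec:relhyp} contains the proof of Theorem~\ref{thm:core} and the deduction of Theorem~\ref{thm:MP}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Complexes and modules}
Modules are left modules. Unless stated otherwise, an element that preserves a cell of a complex fixes it pointwise, so cells can be oriented equivariantly. A $G$-set is \emph{cofinite} if it has finitely many orbits. Chains $C_i(X)$ and cycles $Z_i(X)$ have coefficients in $R$, and paths are regarded as $1$-chains when convenient. For an $RG$-module $B$ we put $C_i(X;B)=C_i(X;\Z)\otimes_\Z B$, with the diagonal action. The vertex set of $X$ is $X^0$.

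An $RG$-module is \emph{induced} if it has the form $\Z G\otimes_\Z A$ for an $R$-module $A$; equivalently, it is the module of finitely supported functions $G\to A$. Direct sums of induced modules are induced, and so are their restrictions to subgroups.

\begin{lemma}\label{lem:induced}
Let $B$ be the $RG$-module of all functions $G\to R$. If $H\leq G$ and $\Omega$ is an $H$-set with finite stabilizers, then $\Z[\Omega]\otimes B$ is an induced $RH$-module.
\end{lemma}
\begin{proof}
We may assume that $\Omega$ is the orbit of a point $\omega$, with stabilizer $F$. Let $A\subseteq B$ consist of the functions supported on a fixed transversal of the $F$-orbits in $G$. Since $F$ is finite, $B=\bigoplus_{f\in F}fA$. Hence $\Z[\Omega]\otimes B=\bigoplus_{h\in H}h(\omega\otimes A)$.
\end{proof}

\subsection{Relative cohomology}
Let $\Omega$ be a $G$-set with finite stabilizers. Induced modules over a finite group are coinduced, so Shapiro's lemma gives
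\begin{equation}\label{eq:acyclic}
\Ext^j_{RG}(R[\Omega],RG)=0\qquad (j\geq1).
\end{equation}
If $\Omega$ is cofinite, then $R[\Omega]$ is of type $FP_\infty$, because finite groups are.

\begin{lemma}\label{lem:anyV}
Let $V$ be a non-empty $G$-set whose points with infinite stabilizer form a copy of $G/\mc P$. Then $H^n(G,\mc P;RG)\cong\Ext^{n-1}_{RG}(I[V],RG)$ for $n\geq2$. If $V$ is cofinite, then $(G,\mc P)$ is of type $FP_2(R)$ if and only if $I[V]$ is finitely presented.
\end{lemma}
\begin{proof}
Let $W$ be either $V$ or $G\sqcup G/\mc P$. It embeds in $V'=G\sqcup V$, the complement has finite stabilizers, and $0\to I[W]\to I[V']\to R[V'\setminus W]\to0$ is exact. By the preceding remarks, $I[W]$ and $I[V']$ have the same groups $\Ext^j_{RG}(-,RG)$ for $j\geq1$, and in the cofinite case one is finitely presented if and only if the other is.
\end{proof}

Suppose that $G$ acts, not necessarily cocompactly, on a contractible simplicial complex $X$ with finite edge stabilizers. The modules $C_i(X)$ with $i\geq1$ form a resolution of $I[X^0]$, so~\eqref{eq:acyclic} gives
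\begin{equation}\label{eq:compute}
\Ext^{n-1}_{RG}(I[X^0],RG)\cong H^n\bigl(\Hom_{RG}(C_*(X),RG)\bigr)\qquad(n\geq2).
\end{equation}
For $i\geq1$, composing with evaluation at the identity of $G$ gives an isomorphism, compatible with coboundaries,
\begin{equation}\label{eq:cochains}
\Hom_{RG}(C_i(X),\Z G\otimes A)\cong\left\{\begin{array}{c}\text{$A$-valued $i$-cochains whose support}\\ \text{meets each $G$-orbit in a finite set}\end{array}\right\};
\end{equation}
compare~\cite[Ch.~VIII, 7.4]{Brown}.

\subsection{A classifying space}\label{subsec:complex}

\begin{theorem}[Mart\'inez-Pedroza and Przytycki]\cite[Theorem 1.1, Corollary 1.5]{MPPr19}\label{thm:X}
Let $G$ be finitely generated and hyperbolic relative to $\mc P$. There is a cocompact simplicial model $X$ for $E_{\mc F}G$ whose $1$-skeleton is a $(G,\mc P)$-graph. There is a constant $K$ such that each closed path of length $n$ in $X$ is, as an integral cycle, a sum of at most $Kn$ boundaries of oriented triangles.
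\end{theorem}

Here $X$ is the barycentric subdivision of the Rips complex of~\cite{MPPr19}. The linear inequality holds in the Rips complex, which is simply connected and cocompact with fine hyperbolic $1$-skeleton, and it survives subdivision. In particular $X$ is contractible and finite-dimensional.

\begin{proof}[Proof of Proposition~\ref{prop:hypothesis}(2)]
The complex $\Hom_{RG}(C_*(X),RG)$ is the Bredon cochain complex of $X$ with coefficients in $G/L\mapsto (RG)^L$. If $\cdF(G)\leq2$, its cohomology vanishes in degrees at least $3$. Apply~\eqref{eq:compute} and Lemma~\ref{lem:anyV}.
\end{proof}

\subsection{Derivations and trees}
Two functions are \emph{almost equal} if they differ at only finitely many points.

\begin{theorem}[Almost stability theorem]\cite[Theorem III.8.5]{DiDu89}\label{thm:AST}
Let $\Omega$ be an $L$-set with finite stabilizers and $A$ a non-empty set with trivial $L$-action. Every $L$-invariant almost equality class of functions $\Omega\to A$ is the vertex set of an $L$-tree with finite edge stabilizers.
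\end{theorem}

It is essential for us that the group $L$ need not be finitely generated. A \emph{derivation} $d\colon L\to M$ satisfies $d(gh)=d(g)+gd(h)$. It is \emph{inner on $J\leq L$} if there is $m\in M$ with $d(h)=m-hm$ for all $h\in J$. The following consequence is well known.

\begin{corollary}\label{cor:tree}
Let $d$ be a derivation from $L$ to an induced module $M$. There is an $L$-tree with finite edge stabilizers in which a subgroup $J$ fixes a vertex if and only if $d$ is inner on $J$.
\end{corollary}
\begin{proof}
View $M$ inside the module of all functions $L\to A$. The latter is coinduced, so it contains an element $f$ with $d(h)=f-hf$ for all $h\in L$. Then $f+M$ is an invariant almost equality class, and $h$ fixes $f-m$ exactly when $d(h)=m-hm$.
\end{proof}

We also need a standard fact from Bass--Serre theory.

\begin{lemma}\label{lem:BS}
Let $L$ act on a tree with finite edge stabilizers. Suppose that $L$ is generated by a finite set $D$ and subgroups $E_1,\dots,E_m$, each fixing a vertex. Then the vertices with infinite stabilizer form a cofinite set, and each of their stabilizers is generated by finitely many elements and finitely many conjugates of the $E_i$.
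\end{lemma}
\begin{proof}
Take a finite subtree containing a vertex $x$, the set $Dx$, and a fixed vertex of each $E_i$. The union of its translates is a cocompact subtree $T_0$. The stabilizer of a vertex outside $T_0$ fixes the path from that vertex to $T_0$, so it is finite.

Write $L$ as the fundamental group of the finite graph of groups given by $T_0$. After conjugating the $E_i$ and adding the conjugators to $D$, each $E_i$ lies in a vertex group. Express the elements of $D$ as words in the vertex groups and stable letters. Replace each vertex group by the subgroup generated by the incident edge groups, the $E_i$ that it contains, and its finitely many elements occurring in these words. The fundamental group of the new graph of groups maps onto $L$. By the normal form theorem, no vertex group has become smaller.
\end{proof}

\section{Finiteness properties}\label{sec:finiteness}

\subsection{Pairs of type $FP_2(R)$}

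\begin{lemma}\label{lem:graph}
Let $(H,\mc E)$ be of type $FP_2(R)$.
\begin{enumerate}
\item There is an $(H,\mc E)$-graph with vertex set $H\sqcup H/\mc E$ and trivial edge stabilizers.
\item For every $(H,\mc E)$-graph $Y$, the $RH$-module $Z_1(Y)$ is finitely generated.
\end{enumerate}
\end{lemma}
\begin{proof}
The module $I[H\sqcup H/\mc E]$ is generated by finitely many differences $x-y$ of points. For each of them attach a free orbit of edges, one of which joins $x$ and $y$. The resulting graph has vanishing reduced $H_0$ over $R$, so it is connected. For (2), consider the exact sequence $0\to Z_1(Y)\to C_1(Y)\to I[Y^0]\to0$. Its middle term is finitely generated, and its last term is finitely presented by Lemma~\ref{lem:anyV}.
\end{proof}

\begin{lemma}\label{lem:change}
Let $\mc Q$ be a collection in $H$. The pair $(H,\mc Q)$ is of type $FP_2(R)$ in each of the following cases.
\begin{enumerate}
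\item The group $H$ is of type $FP_2(R)$ and the members of $\mc Q$ are finitely generated.
\item The pair $(H,\mc E)$ is of type $FP_2(R)$, the collection $\mc Q$ is almost malnormal, its members are finitely generated over $\mc E$, and each member of $\mc E$ is conjugate into a member of $\mc Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (1), $I[H\sqcup H/\mc Q]$ is an extension of $R[H/\mc Q]$ by $I[H]$, and both are finitely presented.

In case (2), the stabilizer of each $u\in H/\mc E$ fixes a unique point $\theta(u)\in H/\mc Q$. Let $V$ be the union of $H\sqcup H/\mc E$ and a free orbit $Hx_Q$ for each $Q\in\mc Q$. Extend $\theta$ to a surjective $H$-map $V\to H\sqcup H/\mc Q$ by the identity on $H$ and by $\theta(x_Q)=Q$. The module $I[V]$ is finitely presented by Lemma~\ref{lem:anyV}. It remains to show that the kernel of $I[V]\to I[H\sqcup H/\mc Q]$ is finitely generated. This kernel is spanned by differences of points in a common fibre of $\theta$.

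For each $Q$ choose finite sets $D_Q\subseteq Q$ and $U_Q\subseteq\theta^{-1}(Q)$ such that $D_Q$ and the stabilizers of the points of $U_Q$ generate $Q$. Enlarge $U_Q$ so that $\theta^{-1}(Q)=QU_Q$, which is possible as $V$ is cofinite. Let $N$ be the submodule generated by all $qx_Q-x_Q$ and $u-x_Q$, for $q\in D_Q$ and $u\in U_Q$. Modulo $N$, the element $x_Q$ is fixed by $D_Q$ and by the stabilizer of each $u\in U_Q$, hence by $Q$. So all points of $\theta^{-1}(Q)$ are congruent modulo $N$, and $N$ is the kernel.
\end{proof}

\subsection{Peripheral subgroups and accessibility}
A finitely generated group is of type $FP_2(R)$ exactly when the cycles of a locally finite Cayley graph are spanned over $R$ by closed paths of bounded length.

\begin{lemma}\label{lem:peripheral}
If $H$ is of type $FP_2(R)$ and hyperbolic relative to $\mc Q$, then every $Q\in\mc Q$ is of type $FP_2(R)$.
\end{lemma}
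\begin{proof}
The group $Q$ is finitely generated, and there is a Lipschitz map $H\to Q$, for the word metrics, that is the identity on $Q$~\cite[Theorem 4.31]{DGO17}. Choose a Cayley graph of $H$ containing one of $Q$. Extend the map to a retraction of graphs sending edges to paths of bounded length. The image of a spanning set of closed paths of bounded length is such a spanning set for $Q$.
\end{proof}

The next statement is Dunwoody's accessibility theorem~\cite{Du85} when $R$ is $\Z$ or $\Z/2$. The usual argument adapts to any ring, and we include it for completeness.

\begin{proposition}\label{prop:accessible}
A group $Q$ of type $FP_2(R)$ is accessible: it acts cocompactly on a tree with finite edge stabilizers and with finite or one-ended vertex stabilizers.
\end{proposition}
\begin{proof}
Taking a large ball as generating set, we get a simplicial Cayley graph $Y$ in which circuits of length three span $Z_1(Y)$. We allow inversions in this proof. A \emph{cut} is a partition of $Y^0$ into two sides joined by only finitely many edges; it is \emph{tight} if both sides are connected. Let $\mc B_n$ be the Boolean algebra generated by the sides of the cuts with at most $n$ edges. By~\cite[Section II.1 and Theorem II.2.20]{DiDu89}, there is an ascending sequence of $Q$-invariant sets $\mc A_n$ of tight cuts with the following properties. The sides of the cuts in $\mc A_n$ generate $\mc B_n$. The set $\mc A_n$ is the edge set of a $Q$-tree $T_n$, and there is a $Q$-map $f\colon Y^0\to T_n^0$ such that each $a\in\mc A_n$ is the preimage of the partition of $T_n^0$ defined by the edge $a$.

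We claim that each vertex $t$ of $T_n$ is in the image of $f$ or is the median of the image of a circuit of length three. Suppose not, and let $a$ be an edge of $T_n$ at $t$. Send edges of $Y$ to geodesics of $T_n$. An edge $e$ of $Y$ whose image crosses $a$ also crosses exactly one other edge $a(e)$ at $t$. A circuit of length three that crosses $a$ has exactly two such edges, and they have the same value $a(e)$, because $t$ is not the median. Fix a value $a'$ that occurs. Counting with signs the crossings of $a$ by edges with $a(e)=a'$ defines a linear map $Z_1(Y)\to R$. It vanishes on circuits of length three, so it is zero. Since $a$ is tight, any two edges crossing $a$ lie on a circuit with no other crossing. Therefore $a(e)=a'$ for every $e$ crossing $a$. By symmetry $a$ and $a'$ are crossed by the same edges of $Y$. They are then the same cut, a contradiction.

So the number of orbits of vertices of $T_n$ is bounded independently of $n$. The same follows for edges, since the orbits of edges outside a spanning tree of the quotient give independent homomorphisms $Q\to\Z/2$. Thus the sequence $\mc A_n$ stabilizes, and for some $n$ any two ends of $Y$ are separated by at most $n$ edges. This is equivalent to accessibility~\cite[Theorem 1.1]{ThWo93}.
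\end{proof}

\section{Equivariant fillings}\label{sec:filling}

From now on $(G,\mc P)$ is as in Theorem~\ref{thm:main}, and $X$ is the complex of Theorem~\ref{thm:X}.

If $G$ is torsion-free and $(G,\mc P)$ has cohomological dimension at most $2$ over $R$, then $Z_1(X)$ is projective and $\partial\colon C_2(X)\to Z_1(X)$ has an equivariant section. Projectivity of the module of cycles is also the starting point of~\cite{Ge96} and~\cite{MP17}. To allow torsion we enlarge the coefficients to a module of functions on $G$, a device familiar from~\cite{CoKr98}.

Let $B$ be the module of all functions $G\to R$. The inclusion of the constants, and evaluation at the identity, induce $R$-linear chain maps
\[\iota\colon C_*(X)\to C_*(X;B),\qquad \epsilon\colon C_*(X;B)\to C_*(X),\qquad \epsilon\iota=\mathrm{id}.\]
The map $\iota$ is equivariant. The map $\epsilon$ is not, but it does not enlarge supports.

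\begin{proposition}\label{prop:homotopy}
There are $RG$-homomorphisms $t_i\colon C_i(X)\to C_{i+1}(X;B)$, for $i\geq2$, such that
\begin{equation}\label{eq:homotopy}
\partial t_i+t_{i-1}\partial=\iota\qquad\text{on } C_i(X),\ i\geq3.
\end{equation}
\end{proposition}
\begin{proof}
For $i\geq 1$ write $C^i_c(X;A)$ for the finitely supported cochains. By Lemma~\ref{lem:anyV}, \eqref{eq:compute} and~\eqref{eq:cochains}, the hypothesis $\ecd_R(G,\mc P)\leq2$ says that
\[C^2_c(X;R)\to C^3_c(X;R)\to C^4_c(X;R)\to\cdots\]
is exact. Its terms are free right $R$-modules, and only finitely many are non-zero. Working from the right, we see that each map splits over its image. The sequence therefore stays exact after applying $-\otimes_RA$, for any $R$-module $A$. By~\eqref{eq:cochains}, the complex $\Hom_{RG}(C_*(X),M)$ is exact in degrees at least $3$ for every induced module $M$.

Put $t_i=0$ for $i\geq\dim X$ and argue by descending induction. Let $i\geq 3$ and suppose that~\eqref{eq:homotopy} holds in degree $i+1$. Then
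\begin{equation}\label{eq:cocycle}
(\iota-\partial t_i)\partial=\partial(\iota-t_i\partial)=\partial\partial t_{i+1}=0.
\end{equation}
So $\iota-\partial t_i$ is an $i$-cocycle with values in $C_i(X;B)$, and this module is induced by Lemma~\ref{lem:induced}. Hence $\iota-\partial t_i=t_{i-1}\partial$ for some $t_{i-1}$.
\end{proof}

\begin{corollary}\label{cor:S}
There is an $RG$-homomorphism $S\colon Z_1(X)\to C_2(X;B)$ with $\partial S=\iota$. It has the following properties.
\begin{enumerate}
\item If $H\leq G$ and $N$ is a finitely generated $RH$-submodule of $Z_1(X)$, then all chains in $S(N)$ are supported on one cofinite $H$-set of triangles.
\item There is $C$ such that, for each closed path $\gamma$ of length $n$, the support of $S(\gamma)$ has at most $Cn$ triangles.
\end{enumerate}
\end{corollary}
\begin{proof}
The computation~\eqref{eq:cocycle} is also valid for $i=2$. Thus $\iota-\partial t_2$ factors through $C_2(X)/\partial C_3(X)\cong Z_1(X)$. The induced map $S$ satisfies $\partial S(\partial c)=\partial\iota c=\iota\partial c$. For (1), take the $H$-translates of the supports of $S(z)$, for $z$ in a finite generating set of $N$. For (2), note that by cocompactness the size of the support of $S(\partial\sigma)$ is bounded over all triangles $\sigma$, and apply Theorem~\ref{thm:X}.
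\end{proof}

\section{Proof of Theorem~\ref{thm:split}}\label{sec:split}

Let $Y$ be the $(H,\mc E)$-graph of Lemma~\ref{lem:graph}(1). Each vertex stabilizer of $Y$ fixes a vertex of $X$, and $H$ acts freely on the edges of $Y$. So there is an $H$-map $\phi\colon Y\to X$ sending vertices to vertices and edges to paths. Subdivide $Y$ so that each edge is mapped to an edge or collapsed to a vertex.

The $RH$-module $N=\phi(Z_1(Y))$ is finitely generated by Lemma~\ref{lem:graph}(2). By Corollary~\ref{cor:S}(1), there is a cofinite $H$-set $\Sigma$ of triangles of $X$ with
\begin{equation}\label{eq:Sigma}
S(N)\subseteq \Z[\Sigma]\otimes B.
\end{equation}
The quotient $M=C_2(X;B)/(\Z[\Sigma]\otimes B)$ is an induced $RH$-module by Lemma~\ref{lem:induced}.

We first separate each vertex of $X$ into pieces, keeping together only what is joined by $Y$ or by $\Sigma$. Let $\Lambda$ be the graph whose vertices are the vertices of $Y$ and the oriented edges of $X$, with the following adjacencies:
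\begin{itemize}
\item $y\in Y^0$ is adjacent to $\phi(e)$, for each uncollapsed oriented edge $e$ starting at $y$;
\item the endpoints of a collapsed edge of $Y$ are adjacent;
\item two sides of a triangle of $\Sigma$, oriented away from their common vertex, are adjacent.
\end{itemize}
Let $U$ be the $H$-set of components of $\Lambda$, and write $[x]$ for the component of $x$. There is an $H$-map $p\colon U\to X^0$ which sends $[y]$ to $\phi(y)$ and $[e]$ to the initial vertex of $e$. With $\bar e$ denoting the reverse of $e$, define the $H$-map
\[\partial'\colon C_1(X;\Z)\to\Z[U],\qquad \partial'e=[\bar e]-[e].\]
We use the same symbol after tensoring with $B$. The definition of $\Lambda$ gives
\begin{equation}\label{eq:dprime}
p\,\partial'=\partial,\qquad \partial'\partial\sigma=0,\qquad \partial'\phi(q)=[y']-[y],
\end{equation}
for every $\sigma\in\Sigma$ and every path $q$ in $Y$ from $y$ to $y'$.

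\begin{step}\label{step:U}
The points of $U$ with infinite stabilizer form a cofinite set. For each $\lambda\in U$, the group $H_\lambda$ is generated by finitely many elements and finitely many stabilizers $H_y$ with $y\in Y^0$ and $\phi(y)=p(\lambda)$.
\end{step}
\begin{proof}
The edges of $\Lambda$ and the vertices of $Y$ form cofinite sets. So outside finitely many orbits, a component of $\Lambda$ is a single oriented edge of $X$ and has finite stabilizer. Two cells of $\lambda$ in the same $H$-orbit are in the same $H_\lambda$-orbit. Hence $H_\lambda$ acts cocompactly on the connected graph $\lambda$, and is generated by finitely many elements and finitely many vertex stabilizers. The vertices of $\lambda$ that are not in $Y^0$ have finite stabilizers.
\end{proof}

Fix a vertex $y_0$ of $Y$, and for each $h\in H$ a path $q_h$ in $Y$ from $y_0$ to $hy_0$. Let $v\in G/\mc P\subseteq X^0$, and choose a path $c$ in $X$ from $\phi(y_0)$ to $v$. For $h\in H_v$, the chain
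\[z_h=c-hc-\phi(q_h)\]
is a cycle. Let $d_v(h)\in M$ be the class of $S(z_h)$.

\begin{step}\label{step:derivation}
The map $d_v\colon H_v\to M$ is a derivation. It is inner on $H_y$ for each $y\in Y^0$ with $\phi(y)=v$.
\end{step}
\begin{proof}
For $g,h\in H_v$ we have
\[z_g+gz_h-z_{gh}=\phi(q_{gh}-q_g-gq_h)\in N,\]
so the first claim follows from~\eqref{eq:Sigma}. For the second, let $q$ be a path in $Y$ from $y_0$ to $y$, and consider the cycle $z=c-\phi(q)$. For $h\in H_y$ we have
\[z_h-(z-hz)=\phi(q-hq-q_h)\in N.\]
Thus $d_v(h)=m-hm$, where $m$ is the class of $S(z)$.
\end{proof}

\begin{step}\label{step:inner}
If $d_v$ is inner on $J\leq H_v$, then $J\cap H_\lambda$ has finite index in $J$ for some $\lambda\in p^{-1}(v)$.
\end{step}
\begin{proof}
There is $m\in C_2(X;B)$ such that $S(z_h)-(1-h)m$ is supported on $\Sigma$ for all $h\in J$. Applying $\partial'\partial$, and using $\partial S=\iota$ and~\eqref{eq:dprime}, we get
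\[(\partial' z_h)\otimes 1=(1-h)\,\partial'\partial m .\]
On the other hand,~\eqref{eq:dprime} gives $\partial'z_h=(1-h)(\partial'c+[y_0])$. Therefore
\[a=(\partial'c+[y_0])\otimes1-\partial'\partial m\ \in\ \Z[U]\otimes B\]
is fixed by $J$, and its support is a finite $J$-invariant subset of $U$. Moreover
\[p(a)=(\partial c+\phi(y_0))\otimes1-\partial\partial m=v\otimes1\neq0.\]
So the support contains a point $\lambda\in p^{-1}(v)$, and the $J$-orbit of $\lambda$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
For one point $v$ in each $H$-orbit of $G/\mc P$, let $T_v$ be the $H_v$-tree that Corollary~\ref{cor:tree} associates with $d_v$. The union of the $H$-graphs $H\times_{H_v}T_v$ is a forest $T$ with finite edge stabilizers which satisfies Definition~\ref{def:core}(1). By Step~\ref{step:derivation} and equivariance, $H_y$ fixes a vertex of $T_{\phi(y)}$ whenever $y\in Y^0$ and $\phi(y)\in G/\mc P$. In particular each member of $\mc E$ fixes a vertex of $T$.

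Let $w\in T_v$ be a vertex with infinite stabilizer. By Step~\ref{step:inner} and equivariance, there is $\lambda\in p^{-1}(v)$ such that $H_w\cap H_\lambda$ has finite index in $H_w$. Then $H_\lambda$ is infinite, so by Step~\ref{step:U} there are finitely many possibilities for the $H$-orbit of $\lambda$. Step~\ref{step:U} also shows that Lemma~\ref{lem:BS} applies to the action of $H_\lambda$ on $T_v$. The stabilizer of $w$ for this action is the infinite group $H_w\cap H_\lambda$. Hence, for a given $\lambda$, there are finitely many possibilities for the $H_\lambda$-orbit of $w$. Moreover $H_w\cap H_\lambda$ is finitely generated over $\mc E$, and therefore so is $H_w$.

Thus the vertices of $T$ with infinite stabilizer form a cofinite $H$-set. The stabilizers of orbit representatives form the required core $\mc Q$.
\end{proof}

\section{Relatively Hyperbolic Groups}\label{sec:relhyp}

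\subsection{A criterion for relative hyperbolicity}
Linear homological isoperimetric inequalities over $\Z$ detect fine hyperbolic graphs~\cite{MP16}, and Kielak and Kropholler showed that for groups one may count supports over any ring~\cite{KiKr21}. We need a combination of these two results in which the fillings may lie in a larger graph. The proof follows familiar lines; its last part is the usual argument for the stability of quasigeodesics~\cite[III.H.1.7]{BrHa99}.

\begin{proposition}\label{prop:criterion}
Let $\Delta'$ be an $(H,\mc Q)$-graph, and $\Delta$ a non-empty connected invariant subgraph containing all vertices with infinite stabilizer. Let $\mc C$ be a cofinite $H$-set of closed paths in $\Delta'$. Suppose that there is $C$ such that each closed path of length $n$ in $\Delta$ is, in $Z_1(\Delta')$, an $R$-linear combination of at most $Cn$ members of $\mc C$. Then $\Delta$ is fine and hyperbolic.
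\end{proposition}
\begin{proof}
\emph{Fineness.} Each edge lies on only finitely many members of $\mc C$, because edge stabilizers are finite. Let $\gamma$ be a circuit of length $n$ in $\Delta$ through an edge $e$, and write $\gamma=\sum r_ic_i$ with at most $Cn$ terms and $c_i\in\mc C$. Let $z$ be the sum of those terms that can be reached from $e$ by a sequence of the $c_i$ in which the first contains $e$ and consecutive ones share an edge. The other terms share no edge with these. Hence $z$ is a cycle supported on $\gamma$ that agrees with $\gamma$ on $e$, and so $z=\gamma$. Thus every edge of $\gamma$ is reached from $e$ by a sequence of at most $Cn$ members of $\mc C$. There are finitely many such edges, so $\Delta$ is fine.

\emph{A retraction.} Let $d$ be the path metric of $\Delta$ and fix $x_0\in\Delta^0$. Define $r$ on the vertices of $\Delta'$ as follows. On $\Delta^0$ it is the identity. For each orbit $Hu$ outside $\Delta$ and each $u'\in Hu$, choose $h$ with $u'=hu$ and put $r(u')=hx_0$. Each $u'$ allows only finitely many choices of $h$. So the pairs $(r(a),r(b))$, for $a,b$ adjacent in $\Delta'$, lie in finitely many $H$-orbits, and $r$ is Lipschitz.

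\emph{An area estimate.} We claim that there is $A$ with the following property. If $\alpha$ is a geodesic of $\Delta$, if $\beta$ is a path of $\Delta$ with the same endpoints, and if some vertex $o$ of $\alpha$ has $d(o,\beta)\geq D$, then
\begin{equation}\label{eq:area}
D^2\leq A\,|\beta|.
\end{equation}
Let $x$ be the initial vertex of $\alpha$. Map the vertices of $\Delta'$ to $\Z^2$ by
\[F(u)=\bigl(d(x,r(u))-d(x,o),\ d(o,r(u))\bigr),\]
and extend affinely over edges. The image of $F$ has measure zero in the plane. There is $L$, independent of $\alpha$ and $o$, such that the image of each member of $\mc C$ lies in a square of side $L$.

The path $F(\alpha)$ runs from left to right along the graph of $s\mapsto|s|$, over an interval containing $[-D,D]$. The path $F(\beta)$ stays at height at least $D$. So the image of the cycle $\alpha-\beta$ has winding number $\pm1$ about every point of the triangle $\{(s,t):|s|<t<D\}$, which has area $D^2$. For a point outside the image of $F$, the winding number extends to an $R$-linear map $Z_1(\Delta')\to R$. Write $\alpha-\beta$ as a combination of at most $2C|\beta|$ members of $\mc C$. Since $1\neq0$ in $R$, the corresponding squares cover almost all of the triangle. This proves~\eqref{eq:area} with $A=2CL^2$.

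\emph{Hyperbolicity.} Call a path in $\Delta$ \emph{taut} if each subpath has length at most three times the distance between its endpoints. Let $\beta$ be taut, and let $\alpha$ be a geodesic with the same endpoints. Choose a vertex $o$ of $\alpha$ maximizing $D=d(o,\beta)$. Let $x,y\in\alpha$ be at distance $2D$ on either side of $o$, or be the endpoints of $\alpha$ if these are closer. Let $x',y'\in\beta$ be nearest to $x,y$. The path from $x$ to $x'$, along $\beta$ to $y'$, and then to $y$ has length at most $2D+3\cdot6D=20D$, and it stays at distance at least $D$ from $o$. By~\eqref{eq:area}, $D\leq20A$. The points of $\beta$ nearest to consecutive vertices of $\alpha$ bound subpaths of length at most $3(2D+1)$, and these subpaths cover $\beta$. So $\alpha$ and $\beta$ are at Hausdorff distance at most $\delta=140A+3$.

Given a geodesic triangle with vertices $a,b,c$, let $m\in[a,b]$ be nearest to $c$. For $u\in[a,b]$ and $u'\in[m,c]$ we have $d(u',m)\leq d(u',u)$, and hence $d(u,m)+d(m,u')\leq3d(u,u')$. So $[a,m]\cup[m,c]$ and $[b,m]\cup[m,c]$ are taut. It follows that $[a,c]$ lies within $\delta$ of $[a,m]\cup[m,c]$, and thus within $2\delta$ of $[a,b]\cup[b,c]$.
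\end{proof}

\subsection{Proof of Theorem~\ref{thm:core}}
Let $T$ be the forest of Definition~\ref{def:core}. Add to it a one-point tree $T_v$ for each $v\in X^0\setminus (G/\mc P)$. Build an $H$-graph $\Gamma$ from $T$ as follows: for each edge $e$ of $X$, with endpoints $v$ and $v'$, attach an edge joining a vertex of $T_v$ to a vertex of $T_{v'}$. This can be done equivariantly, since the finite group $H_e$ fixes a vertex in each of the two trees.

The graph $\Gamma$ is connected, its edge stabilizers are finite, and its vertices with infinite stabilizer form $H/\mc Q$. The map $\rho\colon\Gamma\to X$ that collapses each $T_v$ to $v$ induces an isomorphism $Z_1(\Gamma)\to Z_1(X)$. The boundary of each triangle $\sigma$ of $X$ lifts to a closed path $c_\sigma$ in $\Gamma$, by inserting geodesics of the trees at its corners.

By Lemma~\ref{lem:graph}(1) there is an $(H,\mc Q)$-graph with vertex set $H\sqcup H/\mc Q$ and trivial edge stabilizers. Map it equivariantly to $\Gamma$, by the identity on $H/\mc Q$, sending edges to paths. The image $\Delta$ is an $(H,\mc Q)$-graph, so $Z_1(\Delta)$ is finitely generated by Lemma~\ref{lem:graph}(2). By Corollary~\ref{cor:S}(1), the chains in $S\rho(Z_1(\Delta))$ are supported on a cofinite $H$-set $\Sigma'$ of triangles. Put $\mc C=\{c_\sigma:\sigma\in\Sigma'\}$, and choose a connected cocompact $H$-subgraph $\Delta'\subseteq\Gamma$ containing $\Delta$ and all members of $\mc C$.

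Let $\gamma$ be a closed path of length $n$ in $\Delta$. Its image $\rho(\gamma)$ has length at most $n$. By Corollary~\ref{cor:S}(2),
\[\epsilon S\rho(\gamma)=\sum_{\sigma\in\Sigma'}r_\sigma\sigma\]
with at most $Cn$ non-zero coefficients $r_\sigma\in R$. The boundary of this chain is $\epsilon\iota\rho(\gamma)=\rho(\gamma)$. Since $\rho$ is injective on cycles, $\gamma=\sum r_\sigma c_\sigma$. By Proposition~\ref{prop:criterion}, the graph $\Delta$ is fine and hyperbolic. So $H$ is hyperbolic relative to $\mc Q$.

It remains to bound the dimension. Let $n\geq3$, and let $f\colon C_n(X)\to R$ be a cocycle whose support meets each $H$-orbit in a finite set. Applying $f\epsilon$ to~\eqref{eq:homotopy} gives $f=f'\partial$, where $f'=f\epsilon t_{n-1}$. If $\tau$ is an $(n-1)$-simplex and $f'(h\tau)\neq0$, then $h$ carries a simplex of the support of $t_{n-1}(\tau)$ into the support of $f$. This happens for only finitely many $h\in H$. So the support of $f'$ also meets each $H$-orbit in a finite set. By~\eqref{eq:compute} and~\eqref{eq:cochains}, applied to $H$,
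\[\Ext^{n-1}_{RH}(I[X^0],RH)=0.\]
The exact sequence $0\to C_1(T)\to I[T^0]\to I[X^0]\to0$ and~\eqref{eq:acyclic} give the same vanishing for $I[T^0]$. By Lemma~\ref{lem:anyV}, $H^n(H,\mc Q;RH)=0$.\qed

\subsection{The Bredon finiteness condition}\label{subsec:Bredon}
We finish by deducing Theorem~\ref{thm:MP} from Theorem~\ref{thm:main}(2) with $R=\Z$. We use the notation of~\cite[Section 2]{MP17} for modules over the orbit category. The dimension hypothesis holds by Proposition~\ref{prop:hypothesis}.

Let $H$ be of type $FP_{2,\mc F\cap H}$. Already type $FP_{0,\mc F\cap H}$ means that the family $\mc F\cap H$ is generated by finitely many subgroups. So the infinite maximal parabolic subgroups of $H$ are represented by a collection $\mc E$. Adding to $H/\mc E$ finitely many orbits with finite stabilizers, we obtain an $H$-set $V$ in which every member of $\mc F\cap H$ has a fixed point.

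The augmentation of $\Z[\cdot,V]$ is onto, so its kernel $K$ is finitely presented by Schanuel's lemma. An infinite subgroup $L\in\mc F\cap H$ fixes exactly one point of $V$, so $K[H/L]=0$. Hence there is an exact sequence
\[\Z[\cdot,V_2]\to\Z[\cdot,V_1]\to K\to0\]
with $V_1$ and $V_2$ cofinite and with finite stabilizers in $V_1$. Evaluating at $H/1$ shows that $I[V]$ is finitely presented. By Lemma~\ref{lem:anyV}, the pair $(H,\mc E)$ is of type $FP_2(\Z)$.

Let $\mc Q$ be given by Theorem~\ref{thm:main}(2). Each member of $\mc E$ is conjugate into a member of $\mc Q$, and hence onto it, by maximality. Each member of $\mc Q$ is infinite and parabolic, so it is conjugate into a member of $\mc E$. Since $\mc Q$ is almost malnormal, the two collections agree up to conjugacy, and $H$ is hyperbolic relative to $\mc E$.

\begin{thebibliography}{99}

\bibitem{ArMP21} S.~Arora and E.~Mart\'inez-Pedroza, \emph{Subgroups of word hyperbolic groups in rational dimension 2}, Groups Geom. Dyn. 15 (2021), 83--100.

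\bibitem{BKV} S.~Bader, R.~Kropholler and V.~Vankov, \emph{Subgroups of word hyperbolic groups in dimension 2 over arbitrary rings}, arXiv:2405.19866.

\bibitem{BeFe92} M.~Bestvina and M.~Feighn, \emph{A combination theorem for negatively curved groups}, J. Differential Geom. 35 (1992), 85--101.

\bibitem{BiEc78} R.~Bieri and B.~Eckmann, \emph{Relative homology and Poincar\'e duality for group pairs}, J. Pure Appl. Algebra 13 (1978), 277--319.

\bibitem{Bo12} B.~H. Bowditch, \emph{Relatively hyperbolic groups}, Internat. J. Algebra Comput. 22 (2012), 1250016.

\bibitem{Br99} N.~Brady, \emph{Branched coverings of cubical complexes and subgroups of hyperbolic groups}, J. London Math. Soc. (2) 60 (1999), 461--480.

\bibitem{BrHa99} M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{Brown} K.~S. Brown, \emph{Cohomology of groups}, Springer, 1982.

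\bibitem{CoKr98} J.~Cornick and P.~H. Kropholler, \emph{Homological finiteness conditions for modules over group algebras}, J. London Math. Soc. (2) 58 (1998), 49--62.

\bibitem{Da03} F.~Dahmani, \emph{Combination of convergence groups}, Geom. Topol. 7 (2003), 933--963.

\bibitem{DGO17} F.~Dahmani, V.~Guirardel and D.~Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. 245 (2017), no.~1156.

\bibitem{DiDu89} W.~Dicks and M.~J. Dunwoody, \emph{Groups acting on graphs}, Cambridge University Press, 1989.

\bibitem{Du79} M.~J. Dunwoody, \emph{Accessibility and groups of cohomological dimension one}, Proc. London Math. Soc. (3) 38 (1979), 193--215.

\bibitem{Du85} M.~J. Dunwoody, \emph{The accessibility of finitely presented groups}, Invent. Math. 81 (1985), 449--457.

\bibitem{Ge96} S.~M. Gersten, \emph{Subgroups of word hyperbolic groups in dimension 2}, J. London Math. Soc. (2) 54 (1996), 261--283.

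\bibitem{HaMP14} R.~G. Hanlon and E.~Mart\'inez-Pedroza, \emph{Lifting group actions, equivariant towers and subgroups of non-positively curved groups}, Algebr. Geom. Topol. 14 (2014), 2783--2808.

\bibitem{KiKr21} D.~Kielak and P.~Kropholler, \emph{Isoperimetric inequalities for Poincar\'e duality groups}, Proc. Amer. Math. Soc. 149 (2021), 4685--4698.

\bibitem{MaSi19} J.~Maher and A.~Sisto, \emph{Random subgroups of acylindrically hyperbolic groups and random covering results}, Int. Math. Res. Not. IMRN (2019), 3941--3980.

\bibitem{MaWa20} J.~F. Manning and O.~H. Wang, \emph{Cohomology and the Bowditch boundary}, Michigan Math. J. 69 (2020), 633--669.

\bibitem{MP16} E.~Mart\'inez-Pedroza, \emph{A note on fine graphs and homological isoperimetric inequalities}, Canad. Math. Bull. 59 (2016), 170--181.

\bibitem{MP17} E.~Mart\'inez-Pedroza, \emph{Subgroups of relatively hyperbolic groups of Bredon cohomological dimension 2}, J. Group Theory 20 (2017), 1031--1060. Numbering as in arXiv:1508.04865.

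\bibitem{MPPr19} E.~Mart\'inez-Pedroza and P.~Przytycki, \emph{Dismantlable classifying space for the family of parabolic subgroups of a relatively hyperbolic group}, J. Inst. Math. Jussieu 18 (2019), 329--345.

\bibitem{Os06} D.~V. Osin, \emph{Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems}, Mem. Amer. Math. Soc. 179 (2006), no.~843.

\bibitem{Ri82} E.~Rips, \emph{Subgroups of small cancellation groups}, Bull. London Math. Soc. 14 (1982), 45--47.

\bibitem{ThWo93} C.~Thomassen and W.~Woess, \emph{Vertex-transitive graphs and accessibility}, J. Combin. Theory Ser. B 58 (1993), 248--268.

\bibitem{Wa} O.~H. Wang, \emph{A spectral sequence for Dehn fillings}, arXiv:1806.09470.

\end{thebibliography}

\end{document}
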